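\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\LL}{\mathcal{L}}
\newcommand*{\cotimes}{\mathbin{\hat{\otimes}}}
\newcommand*{\bra}{\langle}
\newcommand*{\ket}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Chern character with complex coefficients for Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L80, 19D55, 19K99}

\begin{abstract}
We identify local cyclic homology with $K$-theory with complex coefficients, where coefficients are introduced by tensoring with auxiliary Banach algebras carrying a trace. For every Banach algebra with the approximation property, each local cyclic homology class is the Chern character of a $K$-theory class with such coefficients, and naturality of the trace pairing accounts for all relations. No cell decomposition or K\"unneth formula is assumed. As a consequence we obtain a universal property of the Chern-Connes character.
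\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a Banach algebra. The Chern-Connes character
$$
\ch: K_*(A) \rightarrow HL_*(A)
$$
maps topological $K$-theory to the local cyclic homology of Puschnigg \cite{Pu2}, \cite{Meyer}. For the algebra of functions on a finite complex it is the classical Chern character, and so it becomes bijective after complexification. A basic question is in which sense cyclic homology remains complexified $K$-theory for noncommutative algebras, in particular for those occurring in the Baum-Connes conjecture \cite{BCH}.

For the left hand side of this conjecture and a totally disconnected group $G$ the question was answered by Voigt \cite{Voigt}. He showed that the equivariant Chern-Connes character induces an isomorphism on $KK^G_*(C_0(X), C_0(Y)) \otimes \C$ for finite dimensional locally finite $G$-simplicial complexes $X$ and $Y$ with $X$ proper and $G$-finite. The character $K_*(A) \otimes \C \rightarrow HL_*(A)$ is also bijective for $C^*$-algebras in the bootstrap class \cite{Meyer}. Both results are proved by decomposing the algebra until only the case of a point remains. The convolution algebras on the right hand side of the conjecture come with no such decomposition, and they have been treated by special methods, as in the work of Puschnigg on hyperbolic groups \cite{Pu3}. To our knowledge there has been no reason why a cyclic homology class of a general Banach algebra should have any $K$-theoretic origin.

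In this paper we show that it always has one, assuming only Grothendieck's approximation property. The point is to introduce complex coefficients in the way real coefficients are introduced in index theory. Following Atiyah, Patodi and Singer \cite{APS}, Antonini, Azzali and Skandalis \cite{AAS} define $K$-theory with real coefficients by tensoring with algebras carrying a positive trace. We use arbitrary bounded traces on algebras $D$ of operators on $\ell^1$, together with a spatial tensor product $A \boxtimes D$. The vector space $K_*(A;\C)$ is generated by symbols $[x,\tau]$, where $x \in K_*(A \boxtimes D)$ and $\tau$ is a trace on $D$. The symbols are additive in $x$, linear in $\tau$ and natural in $D$, and no other relation is imposed. In particular, the definition involves nothing but $K$-theory and traces.

Our main result is that the Chern-Connes character induces a natural isomorphism
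$$
\ch: K_*(A;\C) \rightarrow HL_*(A)
$$
for every Banach algebra $A$ with the approximation property. This covers all nuclear $C^*$-algebras, whether or not they lie in the bootstrap class. It also covers $L^1(G)$ for every locally compact group $G$. The inverse is explicit. From an even cyclic cycle we write down an idempotent with coefficients in operators on a Fock space, and a linear functional on these operators. The cycle condition turns out to imply that this functional is a trace on the algebra generated by the coefficients of the idempotent.

Some ingredients have well-known antecedents. The dual fact that normalized cyclic cocycles are traces on a universal algebra goes back to Connes and Cuntz \cite{CC}, \cite{Connes}, and we normalize cycles by the method of Connes and of Cuntz and Quillen \cite{CQ}. Cyclically invariant sequences of tensors which are compatible with multiplication were used to produce cyclic cycles by Brzezi\'nski and Hajac \cite{BH} and by Hajac and Maszczyk \cite{HM}. We prove a converse: every class comes from such a sequence, and this sequence can be taken to consist of the moments of an idempotent. The tensor product $\boxtimes$ is modelled on the spatial tensor product of $L^p$-operator algebras \cite{Phillips}.

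We do not decide whether the map $K_*(A) \otimes \C \rightarrow HL_*(A)$ is bijective for all these algebras. Our theorem turns this into a question in $K$-theory alone, and a rational K\"unneth formula would answer it. Bivariant and equivariant versions of the theorem are not treated here.

The paper is arranged as follows. Section \ref{seccoeff} introduces $K$-theory with complex coefficients. In section \ref{seccyclic} we recall the cyclic complex and construct the character. The moments of idempotents are studied in section \ref{secmoments}, which contains the Fock space construction. The main theorem is proved in section \ref{secmain}. Section \ref{secappl} derives a universal property, a principle for transferring isomorphisms from $K$-theory to cyclic homology, and a purely algebraic variant.

\section{Coefficient algebras and $K$-theory with complex coefficients} \label{seccoeff}

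Banach algebras are complex and need not be unital, and homomorphisms are bounded. We write $A^+ = A \oplus \C$ for the unitarization, $\epsilon: A^+ \rightarrow \C$ for its augmentation, and $\cotimes$ for the projective tensor product. The hull of a subset of a Banach space is its closed absolutely convex hull. If $S \subset V$ is a compact disk, then $V_S$ denotes the Banach space with unit ball $S$.

We use two facts due to Grothendieck \cite[1.e.2]{LT}. Every compact set is contained in the hull of a null sequence. The hull of a countable family $(v_i)$ tending to zero consists of the sums $\sum \lambda_i v_i$ with $\sum |\lambda_i| \leq 1$. Recall also that $V$ has the approximation property if its identity map can be approximated by finite rank operators, uniformly on compact sets. This property passes from $A$ to $A^+$, to $C([0,1],A)$ and to complemented subspaces.

Let $X$ be a countable set. For a Banach space $V$ let $M_X(V)$ be the Banach space of matrices $v = (v_{xy})$ with entries in $V$ such that
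$$
\|v\| = \sup_y \sum_x \|v_{xy}\| < \infty .
$$
Thus $M_X(\C)$ is the algebra $\LL(\ell^1(X))$ of bounded operators on $\ell^1(X)$. Bounded linear maps $V \rightarrow W$ act on matrices entrywise. There is an associative product
$$
M_X(V) \times M_X(W) \rightarrow M_X(V \cotimes W), \qquad (v \odot w)_{xz} = \sum_y v_{xy} \otimes w_{yz},
$$
and it satisfies $\|v \odot w\| \leq \|v\| \|w\|$.

\begin{definition}
A coefficient algebra is a closed subalgebra $D \subset \LL(\ell^1(X))$ for some countable set $X$. For a Banach space $V$ we let $V \boxtimes D$ be the closure of $V \otimes D$ in $M_X(V)$. A morphism of coefficient algebras is a homomorphism $f: D \rightarrow D'$ such that $\id \otimes f$ extends to a bounded map $V \boxtimes D \rightarrow V \boxtimes D'$ for every $V$.
\end{definition}

If $A$ is a Banach algebra, then so is $A \boxtimes D$ under matrix multiplication. Direct sums, matrix algebras and unitarizations of coefficient algebras are coefficient algebras, where $D^+$ acts on $\ell^1(X \sqcup \{*\})$. The standard inclusions into these algebras are morphisms, and so are inclusions of closed subalgebras.

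For $v \in V \boxtimes D$ and $\phi \in V^*$ we call $\phi(v) \in D$ a slice of $v$. We have $\|\phi(v)\| \leq \|\phi\| \|v\|$. By the Hahn-Banach theorem it follows that every bounded functional $\psi$ on $D$ induces a map $V \boxtimes D \rightarrow V$ of norm at most $\|\psi\|$. This map is again denoted by $\psi$.

\begin{lemma} \label{slice}
Let $V$ be a Banach space and let $D$ be a coefficient algebra.
\begin{itemize}
\item[a)] Every compact subset $Q$ of $V \boxtimes D$ is a bounded subset of $V_S \boxtimes D$ for some compact disk $S \subset V$.
\item[b)] Assume that $V$ has the approximation property. If all slices of $v \in V \boxtimes D$ lie in a closed subalgebra $D_0 \subset D$, then $v \in V \boxtimes D_0$.
\end{itemize}
\end{lemma}
\begin{proof}
a) The set $Q$ lies in the hull of a null sequence $(v_j)$. Write $v_j = \sum_{k \geq 0} v_{jk}$ with $v_{jk} \in V_{jk} \otimes D$ for finite dimensional subspaces $V_{jk} \subset V$ and $\|v_{jk}\| \leq 2 \cdot 4^{-k} \|v_j\|$. Let $S$ be the hull of the union of the balls of radius $2^{-k}\|v_j\|$ in the spaces $V_{jk}$. These balls are compact and their radii tend to zero, so $S$ is compact. The norm of $v_{jk}$ in $V_S \boxtimes D$ is at most $2^{1-k}$. Hence every $v_j$, and then every element of $Q$, has norm at most $4$ in this space.

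b) Choose $S$ as in a) for $Q = \{v\}$. If $P$ is a finite rank operator on $V$, then $P(v)$ lies in $V \otimes D_0$. Moreover
$$
\|P(v) - v\| \leq \sup_{a \in S} \|P(a) - a\| \cdot \|v\|_{V_S \boxtimes D},
$$
and the right hand side can be made arbitrarily small.
\end{proof}

Let $\Tr(D)$ be the vector space of bounded traces on $D$. No positivity is required.

\begin{definition}
Let $A$ be a Banach algebra. The $K$-theory $K_*(A;\C)$ of $A$ with complex coefficients is the quotient of
$$
\bigoplus_D K_*(A \boxtimes D) \otimes_{\mathbb{Z}} \Tr(D)
$$
by the relations $f_*(x) \otimes \tau = x \otimes (\tau \circ f)$, where $f: D \rightarrow D'$ is a morphism of coefficient algebras, $x \in K_*(A \boxtimes D)$ and $\tau \in \Tr(D')$.
\end{definition}

We write $[x,\tau]$ for the class of $x \otimes \tau$. Scalars act on the trace, so that $K_*(A;\C)$ is a complex vector space, functorial in $A$. The coefficient algebra $\C$ yields a natural map $K_*(A) \otimes \C \rightarrow K_*(A;\C)$.

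The extension $0 \rightarrow A \boxtimes D \rightarrow A^+ \boxtimes D \rightarrow D \rightarrow 0$ splits. Therefore an idempotent $e \in A^+ \boxtimes D$ defines a class $[e] - [\epsilon(e)] \in K_0(A \boxtimes D)$, and we set
$$
\bra e, \tau \ket = [\, [e] - [\epsilon(e)], \tau \,] \in K_0(A;\C).
$$
This symbol is linear in $\tau$ and vanishes for $e \in D$. Moreover
\begin{equation} \label{symbols}
\bra e \oplus e', \tau \oplus \tau' \ket = \bra e, \tau \ket + \bra e', \tau' \ket, \qquad \bra 1 - e, \tau \ket = -\bra e, \tau \ket,
\end{equation}
where $D$ is assumed to be unital in the second formula. Let $SA = C_0((0,1),A)$ be the suspension of $A$.

\begin{lemma} \label{Kprop}
Let $A$ be a Banach algebra.
\begin{itemize}
\item[a)] The symbols $\bra e, \tau \ket$ with $D$ unital span $K_0(A;\C)$.
\item[b)] Homotopic homomorphisms induce the same map on $K_*(-;\C)$.
\item[c)] There is a natural isomorphism $K_1(A;\C) \cong K_0(SA;\C)$.
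\end{itemize}
\end{lemma}
\begin{proof}
a) A class $x \in K_0(A \boxtimes D)$ is the difference of an idempotent $e \in M_k((A \boxtimes D)^+)$ and its scalar part. View $e$ as an element of $A^+ \boxtimes M_k(D^+)$. Any $\tau \in \Tr(D)$ extends along the corner inclusion to a trace $\tau'$ on $M_k(D^+)$, and then $[x,\tau] = \bra e, \tau' \ket$.

b) A pointwise continuous path of homomorphisms $A \rightarrow A'$ is uniformly bounded. The induced path of homomorphisms $A \boxtimes D \rightarrow A' \boxtimes D$ is then uniformly bounded and continuous on $A \otimes D$, hence pointwise continuous.

c) The cone extension $0 \rightarrow SA \rightarrow CA \rightarrow A \rightarrow 0$ has a bounded linear splitting, so it remains exact after applying $-\boxtimes D$. The algebra $CA \boxtimes D$ is contractible by the argument in b). Thus the index map $K_1(A \boxtimes D) \rightarrow K_0(SA \boxtimes D)$ is an isomorphism, and it is natural in $D$.
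\end{proof}

\section{Analytic and local cyclic homology} \label{seccyclic}

In this section we recall the cyclic complex of a Banach algebra and extend the Chern-Connes character to complex coefficients. All algebras carry the precompact bornology. General references are \cite{CQ} and \cite{Meyer}.

Let $\Omega^0(A) = A$ and $\Omega^n(A) = A^+ \cotimes A^{\cotimes n}$ for $n \geq 1$, with elements written as $a_0 da_1 \cdots da_n$. We have the differential $d$, the Hochschild boundary $b$, the Karoubi operator $\kappa = 1 - bd - db$, and the Connes boundary $B = \sum_{j=0}^n \kappa^j d$ on $\Omega^n(A)$. On $d\Omega^{2k}(A)$ the operator $\kappa$ is the cyclic permutation of the $2k+1$ differentials.

We shall need these operators in terms of tensors $t \in (A^+)^{\cotimes (n+1)}$, whose factors are numbered $0, \dots, n$. For $n \geq 1$ let $\overline{t} \in \Omega^n(A)$ be obtained from $t$ by applying the projection $A^+ \rightarrow A$ in the last $n$ factors. For $n = 0$ put $\overline{t} = t \in A^+$, and set $d1 = 0$. For $0 \leq i < n$ let $m_i$ multiply the factors $i$ and $i+1$. Put
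$$
\lambda(a_0 \otimes \cdots \otimes a_n) = a_n \otimes a_0 \otimes \cdots \otimes a_{n-1}, \qquad m_n = m_0 \lambda .
$$
Then $m_i m_n = m_{n-1} m_i$ for $i \leq n-2$ and $m_i \lambda = \lambda m_{i-1}$ for $1 \leq i \leq n-1$. For $n \geq 1$ we have
\begin{equation} \label{bkappa}
b(\overline{t}) = \sum_{i=0}^n (-1)^i\, \overline{m_i t}, \qquad \kappa(\overline{t}) = (-1)^n \bigl( \overline{\lambda t} - d\, \overline{m_n t} \bigr).
\end{equation}

Call a sequence $(\omega_n)_{n \geq 0}$ of forms of degree $n$ small if there is a compact set $S \subset A$ such that $\omega_n$ lies in the hull of $(S \cup \{1\})(dS)^n$ for all $n \geq 1$. Rescaling $S$ shows that factors of exponential growth do not affect smallness. It is also preserved by $b$ and $d$. An analytic chain is a sequence $(c_n)$ with $c_n \in \Omega^n(A)$ such that $(c_n / \lfloor n/2 \rfloor !)$ is small. The analytic chains form a $\mathbb{Z}/2$-graded complex with boundary $b + B$. Its homology is the analytic cyclic homology $HA_*(A)$.

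We take the following results from the literature. For a) see \cite{Connes}, \cite{GS}, \cite{Meyer}. For the first claim in b) see \cite{Meyer} or \cite[Proposition 6.2]{Voigt}. The second claim follows from excision and homotopy invariance of local cyclic homology \cite{Pu1}, \cite{Pu2}, \cite{Meyer}.

\begin{theorem} \label{known}
Let $A$ be a Banach algebra.
\begin{itemize}
\item[a)] There is a natural homomorphism $\ch: K_0(A) \rightarrow HA_0(A)$ which maps the class of an idempotent $e \in A$ to the class of the cycle
$$
e + \sum_{k=1}^\infty (-1)^k \frac{(2k)!}{k!} \Bigl(e - \frac{1}{2}\Bigr) (de)^{2k}.
$$
\item[b)] If $A$ has the approximation property, then the canonical map $HL_*(A) \rightarrow HA_*(A)$ is an isomorphism, and the cone extension induces a natural isomorphism $HA_1(A) \cong HA_0(SA)$.
\end{itemize}
\end{theorem}

Let $\tau \in \Tr(D)$ and consider the maps
$$
(A \boxtimes D)^{\cotimes (n+1)} \rightarrow A^{\cotimes (n+1)}, \qquad x_0 \otimes \cdots \otimes x_n \mapsto \tau(x_0 \odot \cdots \odot x_n).
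$$
For $x_i = a_i \otimes y_i$ the image is $\tau(y_0 \cdots y_n)\, a_0 \otimes \cdots \otimes a_n$. Since $\tau$ is a trace, these maps commute with multiplication of adjacent factors and with cyclic permutations. Hence they define a map $\tau_\natural: \Omega(A \boxtimes D) \rightarrow \Omega(A)$ commuting with $b$ and $d$. By lemma \ref{slice} a) it preserves smallness. We obtain homomorphisms
$$
\ch_\tau = \tau_\natural \circ \ch: K_0(A \boxtimes D) \rightarrow HA_0(A),
$$
which are linear in $\tau$ and satisfy $\ch_\tau \circ f_* = \ch_{\tau \circ f}$. Together they define a natural linear map
$$
\ch: K_0(A;\C) \rightarrow HA_0(A).
$$
If $A$ has the approximation property we define $\ch: K_1(A;\C) \rightarrow HA_1(A)$ by suspension, using lemma \ref{Kprop} c) and theorem \ref{known} b).

An even cycle $c$ is called normalized if $\kappa\, dc_{2k} = dc_{2k}$ for all $k$. In this case the cycle condition reads
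\begin{equation} \label{normcycle}
b c_{2k+2} = -(2k+1)\, dc_{2k}.
\end{equation}

\begin{lemma} \label{normalize}
There is a linear operator $N$ on even analytic cycles, natural in $A$, such that $Nc$ is normalized and homologous to $c$, and such that $Nc = c$ if $c$ is normalized.
\end{lemma}
\begin{proof}
Define an odd analytic chain $y$ by
$$
y_{2k+1} = \frac{1}{2k+1} \sum_{j=0}^{2k} (2k - j)\, \kappa^j dc_{2k}.
$$
Then $dy = 0$ and $By = 0$. We put $Nc = c - (b+B)y = c - by$. Since $dby = (1-\kappa)y$, we get
$$
d(Nc)_{2k} = dc_{2k} - (1-\kappa) y_{2k+1} = \frac{1}{2k+1} \sum_{j=0}^{2k} \kappa^j dc_{2k},
$$
which is $\kappa$-invariant. If $c$ is normalized then $y_{2k+1} = k\, dc_{2k}$, and $by = 0$ by (\ref{normcycle}).
\end{proof}

\section{The moments of an idempotent} \label{secmoments}

In this section we construct idempotents with prescribed moments, and we show that the symbol $\bra e, \tau \ket$ depends only on the moments.

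Let $e \in A^+ \boxtimes D$ be an idempotent and let $\psi$ be a bounded functional on $D$. The moments and the reduced moments of $(e,\psi)$ are
$$
t_n = \psi(e^{\odot (n+1)}) \in (A^+)^{\cotimes (n+1)}, \qquad \omega_n = \omega_n(e,\psi) = \overline{t_n}
$$
for $n \geq 0$. If $\bar{e} \in A \boxtimes D$ denotes $e - \epsilon(e)$, then $\omega_n = \psi(e \odot \bar{e}^{\odot n})$. The relation $e^2 = e$ implies
\begin{equation} \label{inner}
m_i t_n = t_{n-1} \qquad (0 \leq i < n).
\end{equation}
If $\psi$ is a trace then also $\lambda t_n = t_n$. In general we have
\begin{equation} \label{slices}
\psi(\phi_0(e) \cdots \phi_n(e)) = (\phi_0 \otimes \cdots \otimes \phi_n)(t_n)
\end{equation}
for $\phi_0, \dots, \phi_n \in (A^+)^*$.

For a trace $\tau$, the class $\ch \bra e, \tau \ket$ is represented by the cycle $c(e,\tau)$ with components
\begin{equation} \label{cherncycle}
c_0 = \omega_0 - \epsilon(\omega_0), \qquad c_{2k} = (-1)^k \frac{(2k)!}{k!} \Bigl( \omega_{2k} - \frac{1}{2}\, d\omega_{2k-1} \Bigr).
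\end{equation}
To see this, apply $\tau_\natural$ to the cycles of $e$ and $\epsilon(e)$ in theorem \ref{known} a). Then use the chain map $\Omega(A^+) \rightarrow \Omega(A)$ which identifies the two units and discards scalars in degree zero. This map is the identity on $\Omega(A)$, and it kills the contribution of $\epsilon(e)$. The cycle $c(e,\tau)$ is normalized because $\lambda t_{2k} = t_{2k}$.

The first lemma is a standard fact about simplicial modules.

\begin{lemma} \label{DK}
Let $t \in (A^+)^{\cotimes (n+1)}$. If $\overline{t} = 0$ and $m_i t = 0$ for $0 \leq i < n$, then $t = 0$.
\end{lemma}
\begin{proof}
Let $s_i$ insert the unit after the factor $i$, and put
$$
p = (1 - s_{n-1} m_{n-1}) \cdots (1 - s_0 m_0).
$$
By assumption $pt = t$. Now consider an elementary tensor with a unit in some position $j \geq 1$. The first $j-1$ operators applied in $p$ do not change this position, and the next one, $1 - s_{j-1} m_{j-1}$, kills the result. Hence $pt$ depends only on $\overline{t}$, and so $pt = 0$.
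\end{proof}

The next lemma shows how the cycle condition produces cyclic symmetry.

\begin{lemma} \label{cyclic}
Let $(t_n)$ be a sequence of tensors satisfying (\ref{inner}), and put $\omega_n = \overline{t_n}$. If
\begin{equation} \label{closed}
\omega_{2k+1} = \frac{1}{2}\, d\omega_{2k} = b\omega_{2k+2}
\end{equation}
for all $k \geq 0$, then $\lambda t_n = t_n$ for all $n$.
\end{lemma}
\begin{proof}
For odd $n$, condition (\ref{closed}) gives $d\omega_n = 0$ and $b\omega_n = 0$. For even $n \geq 2$ it follows that $bd\omega_n = 2b\omega_{n+1} = 0$ and $db\omega_n = d\omega_{n-1} = 0$. Therefore $\kappa \omega_n = \omega_n$ for all $n \geq 1$.

We argue by induction on $n$, the case $n = 0$ being trivial. Let $n \geq 1$ and consider first
$$
u = m_n t_n - t_{n-1}.
$$
For $i \leq n-2$ we have $m_i m_n t_n = m_{n-1} t_{n-1} = m_0 \lambda t_{n-1} = t_{n-2}$, and so $m_i u = 0$. By (\ref{bkappa}) and (\ref{inner}),
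$$
b\omega_n = \Bigl( \sum_{i=0}^n (-1)^i \Bigr) \omega_{n-1} + (-1)^n\, \overline{u}.
$$
The left hand side is $\omega_{n-1}$ for even $n$ and zero for odd $n$. Thus $\overline{u} = 0$, and $u = 0$ by lemma \ref{DK}.

Now consider $v = \lambda t_n - t_n$. We have $m_0 v = u = 0$, and $m_i v = \lambda t_{n-1} - t_{n-1} = 0$ for $1 \leq i < n$. The second formula in (\ref{bkappa}) yields
$$
\overline{\lambda t_n} = (-1)^n \kappa \omega_n + d\omega_{n-1} = (-1)^n \omega_n + d\omega_{n-1}.
$$
Here $d\omega_{n-1}$ is zero for even $n$ and equals $2\omega_n$ for odd $n$. In both cases $\overline{v} = 0$, and lemma \ref{DK} shows that $v = 0$.
\end{proof}

We come to the central construction.

\begin{prop} \label{realize}
Let $A$ be a Banach algebra with the approximation property, and let $(\omega_n)$ be a small sequence of forms satisfying (\ref{closed}). Then there are a coefficient algebra $D$, a trace $\tau \in \Tr(D)$ and an idempotent $e \in A^+ \boxtimes D$ such that $\omega_n(e,\tau) = \omega_n$ for all $n$.
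\end{prop}
\begin{proof}
Write $\omega_n = \alpha_{n+1} + 1 \otimes \beta_n$ with $\alpha_m, \beta_m \in A^{\cotimes m}$ for $m \geq 1$ and $\beta_0 \in \C$. There is a compact set $S \subset A$ such that $\alpha_m$ and $\beta_m$ lie in the hull of $S^{\otimes m}$ for all $m \geq 1$. Choose a null sequence $(a_i)_{i \in \mathbb{N}}$ whose hull contains $2S$.

Let $W$ be the set of finite words in the alphabet $\mathbb{N}$, including the empty word $\emptyset$, and let $E = \ell^1(W)$. For $w = i_1 \cdots i_m$ put $a_w = a_{i_1} \otimes \cdots \otimes a_{i_m}$. For fixed $m$ the family $(a_w)_{|w| = m}$ tends to zero. Hence we can write
$$
\alpha_m = \sum_{|w| = m} \xi(w)\, a_w, \qquad \beta_m = \sum_{|w| = m} \eta(w)\, a_w,
$$
where the coefficients in each sum have $\ell^1$-norm at most $2^{-m}$. Setting $\xi(\emptyset) = 0$ and $\eta(\emptyset) = \beta_0$ we obtain vectors $\xi, \eta \in E$.

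Let $T \in M_W(A)$ be the matrix with entries $T_{w,wi} = a_i$ for $w \in W$ and $i \in \mathbb{N}$, and all other entries zero. Each column has at most one nonzero entry. Omitting the letters $i > r$ therefore changes $T$ by a matrix of norm $\sup_{i > r} \|a_i\|$, and so $T \in A \boxtimes \LL(E)$. For $|w| = m$ the entry of $T^{\odot m}$ at $(\emptyset, w)$ is $a_w$, and all other entries in this row vanish. Thus
\begin{equation} \label{fock}
(T^{\odot m} \xi)(\emptyset) = \alpha_m, \qquad (T^{\odot m} \eta)(\emptyset) = \beta_m.
\end{equation}

Now define
$$
e = \begin{pmatrix} T & T - T^2 \\ 1 & 1 - T \end{pmatrix} = \begin{pmatrix} T \\ 1 \end{pmatrix} \begin{pmatrix} 1 & 1 - T \end{pmatrix} \in A^+ \boxtimes \LL(E \oplus E).
$$
The product of the two factors in the opposite order is $1$, so $e$ is an idempotent. Define a bounded functional on $\LL(E \oplus E) = M_2(\LL(E))$ by
$$
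\psi(y) = (y_{11} \xi)(\emptyset) + (y_{21} \eta)(\emptyset).
$$
The matrix $\bar{e}$ is upper triangular with upper left entry $T$. Hence the first column of $e \odot \bar{e}^{\odot n}$ has the entries $T^{\odot (n+1)}$ and $1 \otimes T^{\odot n}$. By (\ref{fock}) we get
$$
\omega_n(e,\psi) = \alpha_{n+1} + 1 \otimes \beta_n = \omega_n.
$$

According to lemma \ref{cyclic}, the moments of $(e,\psi)$ are cyclically invariant. Let $D \subset \LL(E \oplus E)$ be the closed subalgebra generated by the slices of $e$. Formula (\ref{slices}) shows that the value of $\psi$ on a product of slices is invariant under cyclic permutations of the factors. Therefore the restriction $\tau$ of $\psi$ to $D$ is a trace. Finally, $e \in A^+ \boxtimes D$ by lemma \ref{slice} b).
\end{proof}

Observe that $e$ and $D$ depend only on the sequence $(a_i)$, and that the forms $\omega_n$ are encoded in the trace. The idempotent $e$ is equivalent to a scalar one over $\LL(E \oplus E)$. This does not force $\bra e, \tau \ket$ to vanish, since the equivalence need not be defined over $D$.

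\begin{lemma} \label{depend}
Let $A$ be a Banach algebra with the approximation property. Let $e_j \in A^+ \boxtimes D_j$ be finitely many idempotents and let $\tau_j \in \Tr(D_j)$. If $\sum_j \omega_n(e_j,\tau_j)$ vanishes for $n \geq 1$ and is a scalar for $n = 0$, then $\sum_j \bra e_j, \tau_j \ket = 0$.
\end{lemma}
\begin{proof}
Moments are additive under direct sums. By (\ref{symbols}) we may therefore assume that there is a single pair $(e,\tau)$. We may also assume that $\omega_0(e,\tau) = 0$, by adding the idempotent $1 \in A^+ \boxtimes \C$ with a suitable trace on $\C$. This changes neither the symbol nor the reduced moments of positive degree.

By (\ref{inner}), lemma \ref{DK} and induction, all moments $t_n$ of $(e,\tau)$ vanish. Let $D_0$ be the closed subalgebra generated by the slices of $e$. Then $\tau$ vanishes on $D_0$ by (\ref{slices}), and $e \in A^+ \boxtimes D_0$ by lemma \ref{slice} b). Naturality for the inclusion of $D_0$ gives $\bra e, \tau \ket = \bra e, \tau|_{D_0} \ket = 0$.
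\end{proof}

\section{The Chern character isomorphism} \label{secmain}

We are now ready to prove the main result.

\begin{theorem} \label{main}
Let $A$ be a Banach algebra with the approximation property. Then the Chern-Connes character induces a natural isomorphism
$$
\ch: K_*(A;\C) \rightarrow HA_*(A) \cong HL_*(A).
$$
Moreover, every class in $HL_0(A)$ is of the form $\ch \bra e, \tau \ket$ for a single idempotent $e \in A^+ \boxtimes D$ and a trace $\tau \in \Tr(D)$.
\end{theorem}
\begin{proof}
The suspension $SA$ has the approximation property, so the odd case follows from the even case. In the even case we construct the inverse of $\ch$.

Let $c$ be a normalized even cycle and define
\begin{equation} \label{omegac}
\omega_{2k}(c) = (-1)^k \frac{k!}{(2k)!}\, c_{2k}, \qquad \omega_{2k+1}(c) = \frac{1}{2}\, d\omega_{2k}(c).
\end{equation}
This sequence is small because $k!\, k! \leq (2k)!$. The quotient of the numerical factors for $k+1$ and $k$ is $-1/(2(2k+1))$. Hence (\ref{normcycle}) yields $b\omega_{2k+2}(c) = \frac{1}{2} d\omega_{2k}(c)$, so that (\ref{closed}) holds. By proposition \ref{realize} there is a pair $(e,\tau)$ with reduced moments $\omega_n(c)$, and we put
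$$
\Phi(c) = \bra e, \tau \ket \in K_0(A;\C).
$$
Lemma \ref{depend} shows that $\Phi(c)$ is independent of the chosen pair and linear in $c$. The construction is natural for homomorphisms $f$ between algebras with the approximation property, since the pair $(f(e),\tau)$ has the reduced moments $\omega_n(f(c))$.

Next we show that $\Phi(c) = 0$ if the normalized cycle $c$ is a boundary $(b+B)y$. Let $j: A \rightarrow C([0,1],A)$ be the bounded linear map given by $j(a)(s) = sa$. Apply $j$ to all letters of $y$, leaving the adjoined unit fixed. This gives an odd analytic chain $\tilde{y}$ over $C([0,1],A)$ with $\ev_0(\tilde{y}) = 0$ and $\ev_1(\tilde{y}) = y$. By lemma \ref{normalize}, the normalized cycle $\tilde{c} = N((b+B)\tilde{y})$ satisfies $\ev_0(\tilde{c}) = 0$ and $\ev_1(\tilde{c}) = c$. Naturality of $\Phi$ and lemma \ref{Kprop} b) give
$$
\Phi(c) = (\ev_1)_* \Phi(\tilde{c}) = (\ev_0)_* \Phi(\tilde{c}) = 0.
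$$
Every class has a normalized representative, and so $\Phi$ defines a linear map $HA_0(A) \rightarrow K_0(A;\C)$.

We have $d\omega_{2k-1}(c) = 0$. Comparing (\ref{cherncycle}) with (\ref{omegac}) therefore shows that $c(e,\tau) = c$ for the pair defining $\Phi(c)$. This proves $\ch \circ\, \Phi = \id$ and the last assertion of the theorem.

It remains to prove $\Phi \circ \ch = \id$. By lemma \ref{Kprop} a) it suffices to consider a symbol $\bra e, \tau \ket$ where $D$ is unital. Write $\omega_n = \omega_n(e,\tau)$. For $n \geq 1$ we have $d\omega_{n-1} = 1 \otimes \tau(\bar{e}^{\odot n})$, and hence
$$
\omega_0(1 - e, \tau) = \tau(1) - \omega_0, \qquad \omega_n(1 - e, \tau) = (-1)^n (d\omega_{n-1} - \omega_n).
$$
It follows that
$$
\frac{1}{2}\, \omega_n(e,\tau) - \frac{1}{2}\, \omega_n(1-e,\tau) =
\begin{cases}
\omega_0 - \frac{1}{2} \tau(1) & n = 0, \\[2pt]
\frac{1}{2}\, d\omega_{n-1} & n \text{ odd}, \\[2pt]
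\omega_n - \frac{1}{2}\, d\omega_{n-1} & n \geq 2 \text{ even}.
\end{cases}
$$
Up to a scalar in degree zero, this is the sequence which (\ref{omegac}) assigns to the normalized cycle $c(e,\tau)$. Lemma \ref{depend} and (\ref{symbols}) now yield
$$
\Phi(c(e,\tau)) = \frac{1}{2} \bra e, \tau \ket - \frac{1}{2} \bra 1 - e, \tau \ket = \bra e, \tau \ket .
$$
This finishes the proof.
\end{proof}

\section{Applications} \label{secappl}

In this section we collect some consequences of theorem \ref{main} and of its proof.

We begin with group algebras. Every $L^1$-space and every nuclear $C^*$-algebra has the approximation property. Hence we obtain the following counterpart, for the targets of the assembly maps, of the description of their domain in \cite{Voigt}.

\begin{theorem}
Let $G$ be a locally compact group. Then $K_*(L^1(G);\C) \cong HL_*(L^1(G))$. If the reduced group $C^*$-algebra of $G$ has the approximation property, in particular if it is nuclear, then $K_*(C^*_r(G);\C) \cong HL_*(C^*_r(G))$.
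\end{theorem}

Next we characterize the Chern-Connes character by a universal property. By a theory with traces we mean a functor $H$ from Banach algebras to complex vector spaces, together with linear maps $\tau_*: H(A \boxtimes D) \rightarrow H(A)$ for $\tau \in \Tr(D)$. These maps are required to be linear in $\tau$ and natural in $A$, and to satisfy $\tau_* \circ H(\id \otimes f) = (\tau \circ f)_*$ for all morphisms $f$ of coefficient algebras. The functor $HA_0$ with the maps $\tau_\natural$ is an example.

\begin{theorem}
Let $H$ be a theory with traces and let $\gamma: K_0 \rightarrow H$ be an additive natural transformation. For every Banach algebra $A$ with the approximation property there is a unique linear map $\hat{\gamma}: HL_0(A) \rightarrow H(A)$ such that
$$
\hat{\gamma}(\ch_\tau(x)) = \tau_* \gamma(x)
$$
for all $D$, all $\tau \in \Tr(D)$ and all $x \in K_0(A \boxtimes D)$. It is natural in $A$.
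\end{theorem}
\begin{proof}
The assignment $[x,\tau] \mapsto \tau_* \gamma(x)$ respects the defining relations of $K_0(A;\C)$. Now apply theorem \ref{main}.
\end{proof}

Theorem \ref{main} also allows one to transfer results from $K$-theory to cyclic homology without any computation with cyclic chains.

\begin{theorem} \label{transfer}
Let $f: A \rightarrow A'$ be a homomorphism of Banach algebras with the approximation property. Assume that $f$ induces a rational isomorphism $K_*(A \boxtimes D) \rightarrow K_*(A' \boxtimes D)$ for every unital coefficient algebra $D$. Then $f_*: HL_*(A) \rightarrow HL_*(A')$ is an isomorphism.
\end{theorem}
\begin{proof}
Split exactness, applied to $0 \rightarrow D \rightarrow D^+ \rightarrow \C \rightarrow 0$, extends the assumption to all $D$. Since $\Tr(D)$ is a rational vector space, $f$ induces an isomorphism $K_*(A;\C) \rightarrow K_*(A';\C)$.
\end{proof}

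As an example, let $p$ be an idempotent multiplier of a Banach algebra $A$ such that $ApA$ spans a dense subspace. Then the inclusion $pAp \rightarrow A$ is an isomorphism in $K$-theory, by the Morita invariance theorem of Lafforgue and Paravicini \cite{Paravicini}. For unital $D$ the multiplier $p \otimes 1$ of $A \boxtimes D$ satisfies the same density condition, and its corner is $pAp \boxtimes D$. So if $A$ has the approximation property, theorem \ref{transfer} gives $HL_*(pAp) \cong HL_*(A)$. No approximate identity is needed.

Let us compare our coefficients with ordinary complexification.

\begin{prop}
Let $A$ be a Banach algebra with the approximation property. The map $K_*(A) \otimes \C \rightarrow HL_*(A)$ is injective or surjective if and only if $K_*(A) \otimes \C \rightarrow K_*(A;\C)$ is. It is bijective if the exterior product
$$
K_*(A) \otimes K_*(D) \rightarrow K_*(A \boxtimes D)
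$$
is a rational isomorphism for every coefficient algebra $D$.
\end{prop}
\begin{proof}
The first claim is immediate from theorem \ref{main}. Under the K\"unneth assumption, the definition of $K$-theory with complex coefficients gives $K_*(A;\C) \cong K_*(A) \otimes K_*(\C;\C)$. By theorem \ref{main}, the space $K_*(\C;\C) \cong HL_*(\C)$ is one dimensional and spanned by the class of the unit.
\end{proof}

Finally we consider a complex algebra $A$ without topology, such as the Hecke algebra of a totally disconnected group. If $D$ is any algebra with a trace $\tau$ and $e \in A^+ \otimes D$ is an idempotent, then (\ref{cherncycle}) defines a cycle $c(e,\tau)$ in the periodic cyclic complex of $A$. Our method determines which classes arise in this way.

\begin{theorem}
Let $A$ be a complex algebra. A class in $HP_0(A)$ is represented by a cycle of the form $c(e,\tau)$ if and only if it is represented by a cycle $c$ for which there is a finite dimensional subspace $V \subset A$ with $c_n \in (V + \C)(dV)^n$ for all $n$.
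\end{theorem}
\begin{proof}
The condition is necessary because $e$ lies in $(V + \C) \otimes D$ for some finite dimensional $V$.

Conversely, let $c$ be a cycle as in the statement. The operator $N$ replaces $V$ by at most $V + V^2$, so we may assume that $c$ is normalized. Define $\omega_n(c)$ by (\ref{omegac}), and repeat the proof of proposition \ref{realize} with a basis $a_1, \dots, a_r$ of $V$ in place of the null sequence. For $E$ we take the space of all functions on the set of words in $1, \dots, r$, so that no estimate on $\xi$ and $\eta$ is needed. Then $T = \sum_i a_i \otimes L_i$ with $(L_i \zeta)(w) = \zeta(wi)$ lies in the algebraic tensor product, and so does $e$. By linear algebra $e \in A^+ \otimes D$, where $D$ is the algebra generated by the slices of $e$. Lemma \ref{cyclic} holds for algebraic tensor products with the same proof. It shows that $\psi$ restricts to a trace $\tau$ on $D$, and we have $c(e,\tau) = c$.
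\end{proof}

\end{document}
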